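\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\grid}{\mathsf{Grid}}
\newcommand{\hybrid}{\textsc{Hybrid $k$-Clustering}}
\newcommand{\kmed}{$k$-\textsc{Median}}
\newcommand{\kcen}{$k$-\textsc{Center}}

\title{Hybrid $k$-Clustering: A Short Proof by Repeated Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\hybrid{} asks for $k$ balls of radius $r$ that minimize the total distance from $n$ given points of $\R^d$ to the union of the balls. Fomin, Golovach, Inamdar, Saurabh, and Zehavi gave a randomized algorithm, with running time $2^{(kd/\eps)^{\Oh(1)}}\cdot n^{\Oh(1)}$, that comes within a factor $1+\eps$ of the optimum using balls of radius $(1+\eps)r$.

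We give a short proof of their theorem, with a deterministic algorithm. It starts from the greedy \kcen{} solution and, $\Oh(\log n)$ times, replaces the centers by the best $k$ points from grids laid around them. The analysis rests on the triangle inequality and uses no outside result. Separately, we give a short proof of the dimension-free version due to Gadekar and Inamdar, and improve its running time to $2^{\widetilde{\Oh}(k/\eps)}\cdot nd$.
\end{abstract}

\section{Introduction}

Imagine a grocer who plans to open $k$ depots. Delivery is free within distance $r$ of a depot, and customers who live farther away pay for each additional kilometer. Where should the depots go, if the total surcharge is to be as small as possible? Without a free zone, this is the \kmed{} problem. Asking whether the surcharge can be avoided altogether is the \kcen{} problem. Fomin, Golovach, Inamdar, Saurabh, and Zehavi~\cite{FGISZ} introduced the general question as a blend of the two.

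Formally, let $\dist$ be the Euclidean distance. For a point $p$, a finite nonempty set $F\subset\R^d$, and $r\ge0$, put $\dist(p,F):=\min_{x\in F}\dist(p,x)$ and $\dist_r(p,F):=\max\{\dist(p,F)-r,\,0\}$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\hybrid\\[3pt]
\textbf{Input.} An $n$-point set $P\subset\R^d$, a number of centers $k\ge1$, and a radius $r\ge0$.\\
\textbf{Task.} Among all $F\subset\R^d$ with $1\le|F|\le k$, minimize $\cost_r(P,F):=\sum_{p\in P}\dist_r(p,F)$.}}
\end{center}

We write $\OPT_r$ for the minimum. Running times count operations on real numbers, including square roots and comparisons, at unit cost.

\subsection{Our Results and Techniques}

A set $F$ of at most $k$ centers is an \emph{$(\alpha,\beta)$-approximation} if $\cost_{\beta r}(P,F)\le\alpha\cdot\OPT_r$. It remains one if $\alpha$ or $\beta$ is increased. As explained in~\cite{FGISZ}, there is a reason to relax both the radius and the cost. An algorithm with $\beta=1$ would decide \kcen, which is $\mathsf{W}[1]$-hard in the plane~\cite{Marx}, and one with $\alpha=1$ would solve \kmed, which is $\mathsf{NP}$-hard there~\cite{MS}.

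The main theorem of~\cite{FGISZ} says that a $(1+\eps,1+\eps)$-approximation can be found with constant probability in time $2^{(kd/\eps)^{\Oh(1)}}\cdot n^{\Oh(1)}$. We know of two proofs. The original one guesses $\OPT_r$, treats instances close to \kcen{} or \kmed{} separately, and reduces the aspect ratio. It then analyzes a recursive sampling procedure by an induction with nested cases, using the algorithms of Kumar, Sabharwal, and Sen~\cite{KSS} as black boxes. The second proof, by Gadekar and Inamdar~\cite{GI}, also removes the exponential dependence on $d$. It guesses $\OPT_r$, computes a distance bound for every point, and samples two kinds of witnesses. It relies on the ball intersection algorithm and the scatter dimension bounds of Abbasi et al.~\cite{Abbasi}. \emph{How much of this does the theorem need?} We show that none of it is needed, not even the randomness.

\begin{theorem}\label{thm:main}
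For every $0<\eps<1$, a $(1+\eps,1+\eps)$-approximation for \hybrid{} in $\R^d$ can be computed deterministically in time $(2kd/\eps)^{\Oh(kd)}\cdot n^2$, and hence in time $2^{(kd/\eps)^{\Oh(1)}}\cdot n^{\Oh(1)}$.
\end{theorem}

The whole proof is in Section~\ref{sec:main}. The idea is to measure the error in the cost and the error in the radius by the \emph{same} number $\alpha$. Given an $(\alpha,\alpha)$-approximation $F$, we lay grids at $\Oh(\log n)$ scales around its centers, and round the optimal centers to these grids. Roughly speaking, the rounding charges each point an $\Oh(\eps)$ fraction of its distances to $F$ and to the optimum. Each of these distances is at most a radius plus a cost. We pay for the radii by enlarging the balls, and for the costs by enlarging the objective, and both grow by the same factor. This turns $\alpha$ into $1+\eps\alpha/3$. The map is a contraction, so we can start from a solution as poor as $\alpha=2n$ and iterate.

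The dimension-free strengthening also has a short proof, which we give in Section~\ref{sec:free}. It plays no role in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:free}
For every $0<\eps<1$, a $(1+\eps,1+\eps)$-approximation for \hybrid{} in $\R^d$ can be computed with probability at least $1/2$ in time $2^{\Oh((k/\eps)\log(2/\eps)\log(2k/\eps))}\cdot nd$.
\end{theorem}

The exponent in~\cite{GI} is $\Oh(k\log k\cdot\eps^{-5}\log^2(1/\eps))$. For comparison, Karthik C.~S. and Minzer~\cite{KM} show that, under the Almost ETH, no constant $\beta>0$ permits the exponent $(k/\eps)^{1-\beta}$, even when $r=0$.

\subsection{Related Problems}

\subparagraph{Euclidean clustering in low dimension.}
Our grids are the exponential grids of Har-Peled and Mazumdar~\cite{HM}, whose work is the closest in technique to Section~\ref{sec:main}. They build coresets for \kmed{} and $k$-\textsc{Means} from such grids around a constant-factor approximation, with the average distance as the finest scale. Searching a discrete set of candidate centers is also well established~\cite{Matousek,HM,CSS}. Our starting solution, and its analysis, come from the \kcen{} algorithm of Gonzalez~\cite{Gonzalez}.

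\subparagraph{Hybrid objectives.}
Fomin et al.~\cite{FGISZ} use grids of mesh proportional to $r$ for clusters that resemble \kcen{} clusters. They also remark that the primal-dual algorithm of Chakrabarty and Swamy~\cite{CS} can be adapted to give a constant-factor bicriteria approximation. Gadekar and Inamdar~\cite{GI} construct coresets for the problem in doubling metrics. What we add is that one search over exponential grids contracts both errors together, so that neither a constant-factor algorithm nor a coreset is needed.

\subparagraph{Euclidean clustering in high dimension.}
Section~\ref{sec:free} samples points in proportion to their current cost, as in~\cite{AV,JKS}. Sampling a badly served point and guessing its cluster is the outline of~\cite{Abbasi}, and doing so with an enlarged radius is due to~\cite{GI}. We replace their ball intersection step by a small move toward the sampled point, in the style of the enclosing ball algorithm of B\u{a}doiu and Clarkson~\cite{BC}.

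\section{Deterministic Bicriteria FPT Approximation Scheme}\label{sec:main}

Fix an optimal solution $F^*$, and assign each point of $P$ to a nearest center of $F^*$. We discard the centers that receive no point. Directly from the definitions, every $p\in P$, set of centers $F$, and radius $\rho\ge0$ satisfy
\begin{equation}\label{eq:split}
\dist(p,F)\;\le\;\rho+\dist_\rho(p,F)\;\le\;\rho+\cost_\rho(P,F).
\end{equation}
Let $\delta:=\eps/15$ and $G:=\frac{\delta}{\sqrt d}\mathbb{Z}^d\cap[-1,1]^d$. For $x\in\R^d$ and $\lambda\ge0$, let $\grid(x,\lambda):=\{x+\lambda g: g\in G\}$. This set has at most $(3\sqrt d/\delta)^d$ points.

\begin{observation}\label{obs:grid}
If $\dist(c,x)\le\lambda$, then some point of $\grid(x,\lambda)$ is within distance $\delta\lambda$ of $c$.
\end{observation}

\begin{proof}
Write $c=x+\lambda v$ with $\|v\|\le1$, and round each coordinate of $v$ toward zero to a multiple of $\delta/\sqrt d$. The result lies in $G$ and is within distance $\delta$ of $v$.
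\end{proof}

\subsection{Preprocessing}

All we need at the outset is a very crude solution.

\begin{lemma}\label{lem:start}
A $(2n,2n)$-approximation can be computed in time $\Oh(nkd)$.
\end{lemma}

\begin{proof}
Take any $p_1\in P$, and for $i=1,\dots,k$ let $p_{i+1}$ be a point of $P$ farthest from $\{p_1,\dots,p_i\}$. Let $F:=\{p_1,\dots,p_k\}$ and $\Delta:=\max_{p\in P}\dist(p,F)$. By the greedy choice, $p_1,\dots,p_{k+1}$ are pairwise at distance at least $\Delta$. Two of them are assigned to the same center of $F^*$, so $\Delta\le2(r+\OPT_r)$ by~\eqref{eq:split}. Hence $\cost_{2nr}(P,F)\le\cost_{2r}(P,F)\le 2n\cdot\OPT_r$.
\end{proof}

\subsection{Main Algorithm}

Let $L:=\lceil\log_2(3n)\rceil$. Algorithm~\ref{alg:main} keeps a solution $F$ and a number $\alpha\ge1$ that bounds its error. Each iteration builds a set $R$ of candidates around $F$, lowers $\alpha$, and finds the next solution in $R$ by exhaustive search.

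\begin{algorithm}[ht]
\caption{\texttt{Refine}$(P,k,r,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\State $F\gets$ the solution from Lemma~\ref{lem:start};\quad $\alpha\gets2n$
\While{$\alpha>1+\eps$}
  \State $\tau\gets\alpha r+\cost_{\alpha r}(P,F)/n$ \label{ln:tau}
  \State $R\gets\bigcup_{x\in F}\bigcup_{j=0}^{L}\grid(x,2^j\tau)$ \label{ln:R}
  \State $\alpha\gets1+\eps\alpha/3$
  \State $F\gets$ a set minimizing $\cost_{\alpha r}(P,\cdot)$ among nonempty subsets of $R$ of size at most $k$ \label{ln:best}
\EndWhile
\State \Return $F$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\paragraph{Invariant.} Whenever the loop condition is tested, $F$ is an $(\alpha,\alpha)$-approximation.

\paragraph{Proof of Correctness.} The invariant holds initially by Lemma~\ref{lem:start}. Since line~\ref{ln:best} picks the best solution in $R$, the next lemma shows that it is preserved.

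\begin{lemma}\label{lem:refine}
Let $F$ be an $(\alpha,\alpha)$-approximation with $\alpha\ge1$, and define $\tau$ and $R$ as in lines~\ref{ln:tau} and~\ref{ln:R}. Then some subset of $R$ is an $(\alpha',\alpha')$-approximation, where $\alpha':=1+\eps\alpha/3=1+5\delta\alpha$.
\end{lemma}

\begin{proof}
First we check that the grids reach every $c\in F^*$. Summing the first inequality of~\eqref{eq:split} with $\rho=\alpha r$ gives $\cost_0(P,F)\le n\tau$. Thus $\OPT_r$ and all distances $\dist(p,F)$ are at most $n\tau$, and clearly so is $r$. Taking a point $p$ assigned to $c$, we get
\[
\dist(c,F)\le\dist(c,p)+\dist(p,F)\le(r+\OPT_r)+\dist(p,F)\le3n\tau\le2^L\tau .
\]
Let $j\in\{0,\dots,L\}$ be least with $\dist(c,F)\le2^j\tau$. By minimality, $2^j\tau\le2\,\dist(c,F)+\tau$. Observation~\ref{obs:grid}, applied at the center of $F$ nearest to $c$, gives a point $\tilde c\in R$ with
\[
\dist(c,\tilde c)\le2\delta\,\dist(c,F)+\delta\tau .
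\]

Now let $\tilde F:=\{\tilde c:c\in F^*\}$. If $p\in P$ is assigned to $c$, then $\dist(c,F)\le\dist(p,F^*)+\dist(p,F)$, so
\[
\dist(p,\tilde F)\le\dist(p,c)+\dist(c,\tilde c)\le(1+2\delta)\,\dist(p,F^*)+2\delta\,\dist(p,F)+\delta\tau .
\]
We split each term on the right into a radius and a cost, using~\eqref{eq:split} and the assumption on $F$:
\[
\dist(p,F^*)\le r+\dist_r(p,F^*),\qquad
\dist(p,F)\le\alpha r+\dist_{\alpha r}(p,F),\qquad
\tau\le\alpha r+\frac{\alpha\,\OPT_r}{n}.
\]
The radii contribute $(1+2\delta+3\delta\alpha)\,r\le\alpha'r$ in total, and the costs are nonnegative. Therefore
\begin{equation}\label{eq:point}
\dist_{\alpha'r}(p,\tilde F)\le(1+2\delta)\,\dist_r(p,F^*)+2\delta\,\dist_{\alpha r}(p,F)+\frac{\delta\alpha\,\OPT_r}{n}.
\end{equation}
Summing over $p\in P$ gives $\cost_{\alpha'r}(P,\tilde F)\le(1+2\delta+3\delta\alpha)\,\OPT_r\le\alpha'\,\OPT_r$.
\end{proof}

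The argument never divides by $r$, $\tau$, or $\OPT_r$, so any of them may be zero. We can now prove the main theorem.

\begin{mainagain}
For every $0<\eps<1$, a $(1+\eps,1+\eps)$-approximation for \hybrid{} in $\R^d$ can be computed deterministically in time $(2kd/\eps)^{\Oh(kd)}\cdot n^2$, and hence in time $2^{(kd/\eps)^{\Oh(1)}}\cdot n^{\Oh(1)}$.
\end{mainagain}

\begin{proof}
An iteration that starts with $\alpha>3$ multiplies $\alpha$ by less than $2/3$, and one that starts with $\alpha\le3$ ends with $\alpha\le1+\eps$. So Algorithm~\ref{alg:main} stops after $\Oh(L)$ iterations, and by the invariant it returns a $(1+\eps,1+\eps)$-approximation.

Each iteration evaluates at most $|R|^k$ sets, in time $\Oh(nkd)$ each, and $|R|\le k(L+1)(3\sqrt d/\delta)^d$. The inequality $y\le e^y$ at $y=(L+1)/(2k)$ gives $(L+1)^k\le(2k)^ke^{(L+1)/2}=(2k)^k\cdot\Oh(n^{3/4})$. The total time is therefore $(2kd/\eps)^{\Oh(kd)}\cdot n^{7/4}L$, which is within the stated bound.
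\end{proof}

\paragraph{A Hybrid of \kcen{} and $k$-\textsc{Means}.}
The objective $\sum_p\dist_r(p,F)^z$ is treated in~\cite{FGISZ} for $z=2$, and in~\cite{GI} for every fixed $z\ge1$. The proof above covers it too. Redefine $\cost_\rho(P,F)$ as the $\ell_z$-norm of the vector $(\dist_\rho(p,F))_{p\in P}$, and $\OPT_r$ accordingly. Then~\eqref{eq:split} still holds. Wherever we summed an inequality over $P$, as with~\eqref{eq:point}, we instead apply Minkowski's inequality and the fact that the all-ones vector has norm at most $n$. Since $(1+\eps/(2z))^z\le1+\eps$, running Algorithm~\ref{alg:main} with accuracy $\eps/(2z)$ proves Theorem~\ref{thm:main} for the sum of $z$-th powers, for every fixed $z\ge1$.

\section{Dimension-Free Bicriteria FPT Approximation Scheme}\label{sec:free}

This section proves Theorem~\ref{thm:free}, for the original objective. Let $\gamma:=\eps/3$, $r':=(1+\gamma)r$, and $\ell:=1+\lceil2\log_{1+\gamma}(8/\gamma^2)\rceil$. Call a solution $F$ \emph{good} if $\cost_{r'}(P,F)\le(1+\eps)\OPT_r$. A good solution is a $(1+\eps,1+\eps)$-approximation.

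\subsection{Algorithm}

A \emph{trial} maintains $F=\{x_1,\dots,x_k\}$, with all centers initially at one arbitrary point. It performs the following round $k\ell$ times, stopping early if $\cost_{r'}(P,F)=0$.
\begin{enumerate}
\item Draw $p\in P$ with probability proportional to $\dist_{r'}(p,F)$. Independently, draw $i\in\{1,\dots,k\}$ uniformly.
\item If $i$ is drawn for the first time, set $x_i\gets p$. Otherwise, set $x_i\gets(x_i+\gamma p)/(1+\gamma)$.
\end{enumerate}
The algorithm runs $\lceil(4k^2/\gamma)^{k\ell}\rceil$ independent trials. Among all solutions held at any moment, it returns one that minimizes $\cost_{r'}$.

\subsection{Analysis}

Let $c_1,c_2,\dots$ be the centers of $F^*$, and let $P_i\ne\emptyset$ be the set of points assigned to $c_i$. The \emph{scale} of this cluster is $s_i:=r+\cost_r(P_i,F^*)/|P_i|$. A pair $(p,i)$ with $p\in P_i$ is \emph{useful} for $F$ if
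\[
\text{(a) }\dist(c_i,F)>\gamma s_i,\qquad
\text{(b) }\dist(p,F)\ge(1+\gamma)\,\dist(p,c_i),\qquad
\text{(c) }\dist(p,c_i)\le8s_i/\gamma .
\]

\begin{lemma}\label{lem:sample}
If $F$ is not good, then a round draws a useful pair with probability at least $\gamma/(4k^2)$.
\end{lemma}

\begin{proof}
Let $A:=\cost_{r'}(P,F)>(1+\eps)\OPT_r$, and let $h(p):=\dist_{r'}(p,F)-(1+\gamma)\,\dist_r(p,F^*)$. Then $\sum_{p\in P}h(p)\ge\bigl(1-\frac{1+\gamma}{1+\eps}\bigr)A\ge\gamma A$. Fix $i$ with $H:=\sum_{p\in P_i}h(p)\ge\gamma A/k>0$, and let $D:=\dist(c_i,F)$.

Every $p\in P_i$ satisfies $\dist(p,F)\le D+r+\dist_r(p,F^*)$, so $h(p)\le\max\{D-\gamma r,0\}-\gamma\,\dist_r(p,F^*)$. Averaging over $P_i$ gives
\[
0<H/|P_i|\le\max\{D-\gamma r,0\}-\gamma(s_i-r).
\]
As $s_i\ge r$, the maximum must be positive, and the right side equals $D-\gamma s_i$. This proves (a), and also $H\le|P_i|D$. It remains to find a set $W\subseteq P_i$ of points satisfying (b) and (c) with $\cost_{r'}(W,F)\ge H/4$. The round then draws the index $i$ and a point of $W$ with probability at least $H/(4kA)\ge\gamma/(4k^2)$.

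\emph{Case 1: $D\le8s_i$.} Let $W:=\{p\in P_i:h(p)>0\}$, so that $\cost_{r'}(W,F)\ge H$. For $p\in W$ we have $\dist_{r'}(p,F)>0$, and hence
\[
\dist(p,c_i)+D\ge\dist(p,F)=r'+\dist_{r'}(p,F)>(1+\gamma)\bigl(r+\dist_r(p,F^*)\bigr)\ge(1+\gamma)\,\dist(p,c_i).
\]
This contains (b), and comparing the two ends gives (c).

\emph{Case 2: $D>8s_i$.} Let $W:=\{p\in P_i:\dist(p,c_i)\le2s_i\}$, so that (c) holds. The average of $\dist(p,c_i)$ over $P_i$ is at most $s_i$, so $|W|\ge|P_i|/2$. For $p\in W$ we have $\dist(p,F)\ge D-2s_i>6s_i$, which gives (b). Since $r'\le2s_i$, also $\dist_{r'}(p,F)\ge D-4s_i\ge D/2$. Thus $\cost_{r'}(W,F)\ge|P_i|D/4\ge H/4$.
\end{proof}

\begin{lemma}\label{lem:progress}
If all $k\ell$ rounds of a trial draw useful pairs, then its final solution is good.
\end{lemma}

\begin{proof}
After the first draw of $i$, we have $\|x_i-c_i\|\le8s_i/\gamma$ by (c). A later draw moves $x_i$ to $x_i'=\theta x_i+(1-\theta)p$, where $\theta:=1/(1+\gamma)$. Expanding the squares gives
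\[
\|x_i'-c_i\|^2=\theta\,\|x_i-c_i\|^2+(1-\theta)\bigl(\|p-c_i\|^2-\theta\,\|p-x_i\|^2\bigr)\le\theta\,\|x_i-c_i\|^2,
\]
where the inequality follows from (b) and $\|p-x_i\|\ge\dist(p,F)$. So after $\ell$ draws of $i$ we have $\|x_i-c_i\|\le\theta^{(\ell-1)/2}\cdot8s_i/\gamma\le\gamma s_i$, and by (a) no pair with index $i$ is useful any more. Each index is therefore drawn at most $\ell$ times, and hence exactly $\ell$ times. The final solution thus has no useful pair, and it is good by Lemma~\ref{lem:sample}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Call a round \emph{favorable} if it draws a useful pair, or if the trial has already held a good solution. Rounds skipped after an early stop are favorable for the second reason. By Lemma~\ref{lem:sample}, each round is favorable with probability at least $\gamma/(4k^2)$, whatever happened before it. So with probability at least $(\gamma/(4k^2))^{k\ell}$ all rounds of a trial are favorable, and then, by Lemma~\ref{lem:progress}, the trial holds a good solution at some moment. At least one trial does so with probability at least $1-1/e>1/2$. Finally, a round takes time $\Oh(nkd)$ and $\ell=\Oh(\eps^{-1}\log(2/\eps))$, which gives the running time.
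\end{proof}

\section{Conclusion and Future Directions}

The approximation scheme for \hybrid{} follows from a greedy start and one refinement lemma, which treats all values of $r$ alike. That proof uses Euclidean geometry only to build the grids of Observation~\ref{obs:grid}.

Two questions remain. Theorem~\ref{thm:main} is deterministic and Theorem~\ref{thm:free} is dimension-free; is there an equally simple algorithm with both properties? And can the logarithmic factors in the exponent of Theorem~\ref{thm:free} be removed?

\end{document}
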